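# A short proof of the Rásonyi–Stettner theorem on utility maximization in discrete time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rásonyi and Stettner proved that an optimal strategy exists in an arbitrage-free discrete-time market for a concave utility on the real line, provided the value functions are finite and an asymptotic elasticity condition holds at one end of the line. We give a short, self-contained proof at full generality. The optimizer is a limit of convex combinations of a maximizing sequence. The proof uses no measurable selection, regular conditional distributions or martingale measures. Two complements show that finiteness of the optimal value is enough, and that the elasticity condition cannot be weakened.

## 1. The theorem

Let $(\Omega,\mathcal F,P)$ carry a filtration $(\mathcal F_t)_{t=0}^T$ and an adapted $\mathbb R^d$-valued process $S$. No integrability of $S$ is assumed, and $\mathcal F_0$ need not be trivial. A *strategy* is a sequence $\phi=(\phi_t)_{t=1}^T$ in which $\phi_t$ is an $\mathcal F_{t-1}$-measurable random vector in $\mathbb R^d$. Its wealth from initial capital $c\in\mathbb R$ is
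$$V_t^{c,\phi}=c+\sum_{s=1}^t\phi_s\cdot\Delta S_s,\qquad \Delta S_s=S_s-S_{s-1}.$$

Let $U:\mathbb R\to\mathbb R$ be concave and nondecreasing with $U(0)=0$, and write $U^\pm$ for its positive and negative parts. Put
$$u(c)=\sup_\phi EU(V_T^{c,\phi}),$$
where the supremum is over all strategies for which the expectation is well defined. The zero strategy gives $u(c)\ge U(c)$.

The hypotheses are those of [11].

**(NA)** If $V_T^{0,\phi}\ge0$ a.s., then $V_T^{0,\phi}=0$ a.s.

**(AE)** At least one of the following holds.

- (AE+) For some $\gamma\in(0,1)$ and $\tilde x>0$, we have $U(\lambda x)\le\lambda^\gamma U(x)$ for all $x\ge\tilde x$ and $\lambda\ge1$.
- (AE−) For some $\alpha>0$ and $\tilde x\le0$, we have $U(\lambda x)\le\lambda^{1+\alpha}U(x)$ for all $x\le\tilde x$ and $\lambda\ge1$.

**(F)** The random functions $U_T=U$ and
$$U_{t-1}(x)=\operatorname*{ess\,sup}_{\xi\ \mathcal F_{t-1}\text{-measurable}}E\big(U_t(x+\xi\cdot\Delta S_t)\mid\mathcal F_{t-1}\big),\qquad 1\le t\le T,$$
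are well defined. For every $x$ they satisfy $U_t(x)<\infty$ a.s. and $EU_0(x)<\infty$.

From "well defined" we use only what the recursion needs to make sense: $U_t(x,\omega)$ is jointly measurable, and the generalized conditional expectations are not of the form $\infty-\infty$. We do not need monotone, concave or continuous versions. As in [11, (18)], condition (F) gives
$$E\big(U_t^+(x+\xi\cdot\Delta S_t)\mid\mathcal F_{t-1}\big)<\infty\quad\text{a.s., for all }x\in\mathbb R,\ \xi\in\mathbb R^d.\tag{1}$$

**Theorem 1** (Rásonyi and Stettner [11, Theorem 2.7]). *Assume (NA), (AE) and (F). For every $c\in\mathbb R$ there is a strategy $\phi^*$ such that $U(V_T^{c,\phi^*})$ is integrable and*
$$EU(V_T^{c,\phi^*})=u(c)<\infty .$$

### Previous proofs

The elasticity conditions come from Kramkov and Schachermayer [5] and Schachermayer [13]. Three approaches to Theorem 1 and its variants are known.

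*Dynamic programming.* The original proof [11, Sections 3–5 and Appendix] derives a quantitative form of (NA) and constructs regular versions of the $U_t$. It then propagates the elasticity inequalities to each $U_t$, proves a coercivity estimate, and builds one-step optimizers that are jointly measurable in capital and $\omega$. Carassus and Rásonyi [1] extend this scheme to nonconcave utilities. They add an integrability assumption and obtain optimality provided that the candidate's expected utility exists. Pennanen and Perkkiö develop a general theory based on conditional expectations of normal integrands, which covers utilities bounded above in [6] and allows unbounded ones in [7].

*Martingale measures.* Perkkiö [8] combines [6] with the construction of a suitable martingale measure. He recovers the (AE+) case when prices are bounded below and $S_0$ is bounded.

*Maximizing sequences.* Rásonyi and Meireles-Rodrigues [10, Theorems 3.9 and 3.11] take convex combinations of a maximizing sequence, in a setting that also allows model uncertainty. They treat $U$ bounded above. They also treat $U$ of power growth with exponent below one, if $\Delta S_t$ and the reciprocals of certain no-arbitrage constants have moments of all orders. See [9] for this method in continuous time.

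### What is new

The third approach is the most elementary, but to my knowledge it has not previously given Theorem 1 without extra hypotheses. Three observations remove those hypotheses.

1. Comparing a strategy with *half* of it shows that the terminal utilities along a maximizing sequence are bounded in $L^1$. This is the only use of (AE), and it handles both cases together.
2. Uniform integrability need not be proved. It is enough to apply the conditional Fatou lemma one date at a time.
3. The $U_t$ are then needed only as majorants, and only for almost every $x$. Fubini's theorem therefore replaces their regularity theory.

No one-step optimization problem is solved, and nothing beyond basic measure theory is quoted. The proof also gives the integrability of $U(V_T^{c,\phi^*})$ explicitly, a point not checked separately in [11, Proposition 5.3].

Sections 2 and 3 contain the whole proof. Section 4 contains the two complements, which the proof does not use.

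## 2. Three lemmas

Throughout, $|z|$ denotes the $\ell^1$ norm, so $|z|=\max_\sigma\sigma\cdot z$, where $\sigma$ ranges over vectors with entries $\pm1$. *Forward convex combinations* of a sequence $(f_n)$ are elements $g_n\in\operatorname{conv}(f_n,f_{n+1},\dots)$, with deterministic weights.

The first lemma is a standard weak form of Komlós's theorem [4]. We include its proof, following [2, Lemma A1.1].

**Lemma 1.** *Every $L^1$-bounded sequence $(f_n)$ of random vectors in $\mathbb R^m$ has forward convex combinations that converge a.s. to a finite limit.*

*Proof.* Let $\rho(x)=\sum_i\sqrt{1+x_i^2}$, and let $s_n$ be the infimum of $E\rho(g)$ over $g\in\operatorname{conv}(f_n,f_{n+1},\dots)$. Then $s_n\uparrow s<\infty$. Pick $g_n$ in this hull with $E\rho(g_n)\le s_n+1/n$. The function $\delta(x,y)=\rho(x)+\rho(y)-2\rho(\frac{x+y}2)$ is nonnegative, and
$$\sup_{k\ge n}E\delta(g_n,g_k)\le s-s_n+2/n\to0 .$$
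By strict convexity, $\delta$ is bounded away from zero on each compact set $\{|x|,|y|\le R,\ |x-y|\ge\varepsilon\}$. Also $\sup_nP(|g_n|>R)\to0$ as $R\to\infty$. Hence $(g_n)$ is Cauchy in probability, and a subsequence converges a.s. ∎

Next we discard redundant holdings. Put
$$Z_t=\frac{\Delta S_t}{1+|\Delta S_t|},\qquad \Gamma_t=E(Z_tZ_t^\top\mid\mathcal F_{t-1}).$$
For $\mathcal F_{t-1}$-measurable $\xi$ we have $E((\xi\cdot Z_t)^2\mid\mathcal F_{t-1})=\xi\cdot\Gamma_t\xi$. So $\xi\cdot\Delta S_t=0$ a.s. if and only if $\Gamma_t\xi=0$ a.s.

Call $\xi$ *reduced* if it lies a.s. in the range of $\Gamma_t$, and call a strategy reduced if each $\phi_t$ is. A reduced $\xi$ with $\xi\cdot\Delta S_t=0$ a.s. is zero. The orthogonal projection onto the range equals $\lim_k\Gamma_t(\Gamma_t+I/k)^{-1}$, so it is $\mathcal F_{t-1}$-measurable. Projecting therefore turns any strategy into a reduced one with the same wealth.

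The second lemma uses the normalization argument familiar from [3, 12].

**Lemma 2.** *Assume (NA). If $\phi^n$ are reduced strategies with $\inf_nV_T^{c,\phi^n}>-\infty$ a.s., then $\sup_n|\phi^n_t|<\infty$ a.s. for every $t$.*

*Proof.* We first prove a one-step claim.

> Let $z_n=(a_n,\xi_n)\in\mathbb R\times\mathbb R^d$ be $\mathcal F_{t-1}$-measurable, with $\xi_n$ reduced. If $\sup_na_n<\infty$ and $\inf_n(a_n+\xi_n\cdot\Delta S_t)>-\infty$ a.s., then $\sup_n|z_n|<\infty$ a.s.

Fix a sign vector $\sigma$. Let $A\in\mathcal F_{t-1}$ be the event that for every $k$ there is an $n$ with $\sigma\cdot z_n=|z_n|\ge k$. There are finitely many $\sigma$, so it suffices to show that $P(A)=0$.

On $A$, let $n_k$ be the first such $n$ and put $y_k=z_{n_k}/|z_{n_k}|$. Off $A$, put $y_k=0$. By Lemma 1, forward convex combinations of the $y_k$ converge a.s. to an $\mathcal F_{t-1}$-measurable $(a,\xi)$, with $\xi$ reduced. The hypotheses give
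$$\sigma\cdot(a,\xi)=1_A,\qquad a\le0\le a+\xi\cdot\Delta S_t .$$
By (NA), $\xi\cdot\Delta S_t=0$ a.s. Hence $a=0$ and $\xi=0$, so $P(A)=0$. This proves the claim.

Write $V^n=V^{c,\phi^n}$. If $\inf_nV^n_t>-\infty$, the claim applied to $1_{\{V^n_{t-1}<0\}}(V^n_{t-1},\phi^n_t)$ gives $\inf_nV^n_{t-1}>-\infty$. Going backward from $T$, we get $\inf_nV_t^n>-\infty$ for all $t$.

Now go forward from $V_0^n=c$. If $\sup_nV^n_{t-1}<\infty$, the claim applied to $(V^n_{t-1},\phi^n_t)$ gives $\sup_n|\phi^n_t|<\infty$, and hence $\sup_nV^n_t<\infty$. ∎

The third lemma says that the $U_t$ are majorants.

**Lemma 3.** *Assume (F). Let $V=V^{c,\phi}$ satisfy $EU^-(V_T)<\infty$, and put $M_t=E(U(V_T)\mid\mathcal F_t)$. For each $t$ and each real random variable $Y$, the following holds for Lebesgue-almost every $x$:*
$$M_t\le U_t(x+Y)\quad\text{a.s. on }\{V_t\le x+Y\}.\tag{2}$$

*Proof.* The assertion is that
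$$\int_{\mathbb R}P\big(V_t\le x+Y,\ M_t>U_t(x+Y)\big)\,dx=0 .$$
By Fubini's theorem and translation invariance of Lebesgue measure, this integral does not depend on $Y$. It vanishes for $t=T$ because $U$ is nondecreasing.

Suppose that it vanishes for some $t\ge1$, and take $Y=\phi_t\cdot\Delta S_t$. The event in (2) is then $\{V_{t-1}\le x\}\in\mathcal F_{t-1}$. Conditioning on $\mathcal F_{t-1}$ gives $M_{t-1}\le U_{t-1}(x)$ a.s. on this event, for almost every $x$. This is the assertion for $t-1$ with $Y=0$. ∎

## 3. Proof of Theorem 1

The case $U\equiv0$ is trivial. Otherwise $U(x)\to-\infty$ as $x\to-\infty$, by concavity. For a sequence of strategies $\phi^n$, write
$$V^n=V^{c,\phi^n},\qquad M^n_t=E(U(V^n_T)\mid\mathcal F_t).$$

Take strategies with $-\infty<EU(V^n_T)\to u(c)$. Lemma 3 with $t=0$ and $Y=0$ provides a single $x\ge c$ such that
$$M^n_0\le U_0(x)\quad\text{a.s. for all }n.\tag{3}$$
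Thus $u(c)\le EU_0(x)<\infty$. Since $c$ was arbitrary, $u$ is finite everywhere.

Call a sequence of reduced strategies *maximizing* if every $U(V_T^n)$ is integrable and $EU(V^n_T)\to u(c)$. Such sequences exist. By concavity of $U$ and finiteness of $u(c)$, forward convex combinations of a maximizing sequence are again maximizing.

**Step 1. Every maximizing sequence satisfies $\sup_nE|U(V^n_T)|<\infty$.**

Let $D(x)=2U(x/2)-U(x)$, which is nonnegative by concavity. Taking $\lambda=2$ in (AE) gives
$$
\begin{aligned}
D(x)&\ge(2^{1-\gamma}-1)\,U^+(x)&&\text{for }x\ge2\tilde x,\text{ under (AE+)},\\
D(x)&\ge(1-2^{-\alpha})\,U^-(x)&&\text{for }x\le2\tilde x,\text{ under (AE−)}.
\end{aligned}
$$
On the complementary half-line, the relevant part of $U$ is at most $|U(2\tilde x)|$. So one of $U^+$, $U^-$ is bounded on $\mathbb R$ by a constant multiple of $1+D$.

Now $V^n_T/2$ is the terminal wealth of $\phi^n/2$ from capital $c/2$, and its utility has the integrable minorant $U(V^n_T)/2$. Therefore
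$$ED(V^n_T)\le2u(c/2)-EU(V^n_T),$$
which is bounded in $n$. So one of the sequences $EU^+(V_T^n)$, $EU^-(V^n_T)$ is bounded. Their difference converges, so both are.

**Step 2. Some maximizing sequence converges a.s.**

Start with any maximizing sequence. By Step 1 and Lemma 1, forward convex combinations $g_n$ of the $U(V^n_T)$ converge a.s. to a finite limit. Replace the strategies by their combinations with the same weights. By concavity we now have $U(V^n_T)\ge g_n$, so $\inf_nV^n_T>-\infty$ a.s. By Lemma 2,
$$R=1+\sup_n\sum_t|\phi^n_t|<\infty\quad\text{a.s.}$$
Apply Lemma 1 to the bounded vectors $\phi^n/R\in\mathbb R^{dT}$, and use the resulting weights on the $\phi^n$. This gives a maximizing sequence, still written $\phi^n$, that converges a.s. to a strategy $\phi^*$.

Fix this sequence and put $V^*=V^{c,\phi^*}$. Since $U$ is continuous, $U(V^n_T)\to U(V^*_T)$ a.s. By Step 1 and Fatou's lemma, $U(V_T^*)$ is integrable.

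**Step 3. Conditional domination.**

Let $\mathcal F_{-1}$ be the trivial $\sigma$-field and put $G_t=\sup_n(M^n_t)^+$. We claim that
$$E(G_t\mid\mathcal F_{t-1})<\infty\quad\text{a.s.},\qquad 0\le t\le T.\tag{4}$$
For $t=0$ this follows from (3), applied to the present sequence. For $t\ge1$, the events
$$A_k=\Big\{\sup_n\big(|V^n_{t-1}|+|\phi^n_t|\big)\le k\Big\}\in\mathcal F_{t-1}$$
cover $\Omega$ up to a null set. On $A_k$ we have $V^n_t\le k+\max_\sigma k\sigma\cdot\Delta S_t$. Choose $x\ge k$ such that (2) holds for every $\phi^n$ and for each of the $2^d$ variables $Y=k\sigma\cdot\Delta S_t$. Then
$$G_t\le\sum_\sigma U_t^+(x+k\sigma\cdot\Delta S_t)\quad\text{a.s. on }A_k,$$
and (1) gives (4). (The use of sign vectors in this majorant is borrowed from [11, Lemma 4.8].)

**Step 4. The limit is optimal.**

Put $M^*_t=E(U(V^*_T)\mid\mathcal F_t)$. We show by backward induction that
$$\limsup_nM^n_t\le M^*_t\quad\text{a.s.},\qquad t=T,\dots,0,-1.\tag{5}$$
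Step 2 gives this for $t=T$. Suppose that it holds for some $t\ge0$. The conditional Fatou lemma, applied to $G_t-M^n_t\ge0$, yields
$$E(G_t\mid\mathcal F_{t-1})-M^*_{t-1}\le E\big(\liminf_n(G_t-M^n_t)\mid\mathcal F_{t-1}\big)\le E(G_t\mid\mathcal F_{t-1})-\limsup_nM^n_{t-1}.$$
By (4) we may cancel $E(G_t\mid\mathcal F_{t-1})$, which gives (5) for $t-1$.

For $t=-1$, inequality (5) reads $u(c)\le EU(V^*_T)$. The reverse inequality holds by the definition of $u(c)$. This proves Theorem 1. ∎

## 4. Two complements

I have not found either of the following statements in the literature.

### 4.1. A finite optimal value is enough

Condition (F) implies $u(c)<\infty$. At the cost of a longer Step 3, this consequence can replace it.

**Theorem 2.** *Assume (NA) and (AE). If $u(c)<\infty$, then $u(c)$ is attained.*

*Proof.* Section 3 used (F) only to show that $u$ is finite everywhere and to prove (4).

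Since $V_T^{c,\phi/2}$ is the midpoint of $V_T^{x,\phi}$ and $2c-x$, concavity gives
$$u(x)\le2u(c)-U(2c-x)<\infty\qquad\text{for all }x.\tag{6}$$

It remains to prove (4) for the sequence from Step 2. This will not involve (AE), so we may replace $U$ by $U(c+\cdot)-U(c)$ and assume $c=0$. Fix $t$ and $N\ge1$, and let
$$B_N=\Big\{V^n_t\le N\max_{j\le N}|V^j_t|\ \text{ for all }n\Big\}\in\mathcal F_t .$$
We show that $E[1_{B_N}G_t]<\infty$.

Fix $m$. Let $\nu$ be the first index $n\le m$ maximizing $M^n_t$, and let $\iota$ be the first index $j\le N$ maximizing $|V^j_t|$. Let $s=1$ if $V_t^\iota\ge0$ and $s=-1$ otherwise. All three are $\mathcal F_t$-measurable. With $A=B_N\cap\{M^\nu_t>0\}$ and $\varepsilon=1/(4N^2)$, define the strategy
$$\psi_r=\frac1{2N}\sum_{j\le N}\phi^j_r+1_{\{r>t\}}\,\varepsilon1_A\,(\phi^\nu_r-sN\phi^\iota_r).$$
Since $V^\nu_t-sNV^\iota_t\le0$ on $A$,
$$V_T^{0,\psi}\ge\varepsilon1_AV^\nu_T+\sum_{j\le N}\lambda_jV^j_T,\qquad \lambda_j=\frac1{2N}-\frac{s\,1_{A\cap\{\iota=j\}}}{4N}.$$
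The coefficients $\varepsilon1_A,\lambda_1,\dots,\lambda_N$ are nonnegative and sum to at most $1$. As $U$ is concave and nondecreasing with $U(0)=0$,
$$U(V_T^{0,\psi})\ge\varepsilon1_AU(V^\nu_T)-\sum_{j\le N}|U(V^j_T)|.$$
The right side is integrable. Taking expectations gives
$$\varepsilon\,E\Big[1_{B_N}\max_{n\le m}(M^n_t)^+\Big]\le u(0)+\sum_{j\le N}E|U(V^j_T)|.$$
Letting $m\to\infty$ proves $E[1_{B_N}G_t]<\infty$.

For $t=0$ we have $B_N=\Omega$, so (4) holds. For $t\ge1$, put $z_n=(V^n_{t-1},\phi^n_t)$ and
$$C_N=\Big\{z_n\cdot y\le N\max_{j\le N}|z_j\cdot y|\ \text{ for all }n\text{ and all }y\in\mathbb R^{d+1}\Big\}.$$
It suffices to test rational $y$, so $C_N\in\mathcal F_{t-1}$. Taking $y=(1,\Delta S_t)$ shows that $C_N\subset B_N$. Hence (4) holds on $C_N$.

Finally, a bounded sequence in $\mathbb R^{d+1}$ has bounded coordinates in a basis of its span chosen from its own terms. So the $C_N$ cover $\Omega$ up to a null set. ∎

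### 4.2. The elasticity condition is necessary

Rásonyi and Stettner ask for the minimal conditions on $U$ that ensure existence under (NA) and (F) [11, Example 7.3]. If $U$ is linear and $u(c)<\infty$, scaling shows that the zero strategy is optimal. For every other $U$, the answer is exactly (AE).

**Proposition 3.** *Suppose that $U$ is not linear and satisfies neither (AE+) nor (AE−). Then there are $c\in\mathbb R$ and a market with $T=d=1$, satisfying (NA) and (F), in which $u(c)$ is not attained.*

*Proof.* Since (AE+) fails, $U$ is not identically zero on $[0,\infty)$. So $U(x)$ has the sign of $x$. Let $U'$ be the left derivative and put $e(x)=xU'(x)/U(x)$. By concavity, $e\le1$ on $(0,\infty)$ and $e\ge1$ on $(-\infty,0)$. Because
$$\log\frac{U(\lambda x)}{U(x)}=\int_1^\lambda e(rx)\,\frac{dr}r,$$
the failure of (AE) gives sequences $x_n\to\infty$ and $y_n\to-\infty$ along which $e\to1$. Moreover $U(x_n)\to\infty$: if $U$ were bounded above, then $xU'(x)\le2(U(x)-U(x/2))\to0$ as $x\to\infty$.

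Choose $b>0$ such that $U$ is not affine on $[-b,b]$. Put
$$c=-3b,\qquad g(x)=U'(x)(x-c),\qquad h=U-g.$$
Then $g/U\to1$ along both sequences. Passing to subsequences, we may assume that $y_n<c$ and $x_n>b$, and that $|g|\ge2^n$ and $|h|\le2^{-n}|g|$ at both $x_n$ and $y_n$.

Let $\Omega=\mathbb N\times\{1,2,3\}$. Let $\mathcal F_0$ be generated by the first coordinate, and let $\mathcal F_1$ contain all sets. On the $n$th atom of $\mathcal F_0$, let $X=c+\Delta S_1$ take the values $x_n$, $y_n$, $b$ at points of respective masses
$$\frac{\kappa}{g(x_n)},\qquad\frac{\kappa\,(1+2^{-n}g(b))}{|g(y_n)|},\qquad\kappa2^{-n},$$
where $\kappa>0$ makes the total mass $1$. Condition (NA) holds because $\Delta S_1$ takes both signs on each atom. By construction,
$$E(g(X)\mid\mathcal F_0)=0,\qquad E|h(X)|<\infty,\qquad EU^+(X)=\infty .$$

Concavity gives $U(c+\xi\Delta S_1)\le U(X)+(\xi-1)g(X)$. So $\xi=1$ maximizes the conditional expected utility on each atom, and $U_0(c)=E(h(X)\mid\mathcal F_0)$ is integrable. As in (6), $U_0(x)\le2U_0(c)-U(2c-x)$, so (F) holds. Conditioning on $\mathcal F_0$ gives $u(c)\le EU_0(c)$. Equality follows by taking $\xi=1$ on the first $m$ atoms and $\xi=0$ elsewhere, and letting $m\to\infty$.

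An optimal $\xi$ would therefore have integrable utility and maximize the conditional expected utility on every atom. On each atom this concave function of $\xi$ is maximal at $1$. It is not affine on $[\frac12,1]$, because of the outcome $b$. Hence $\xi>\frac12$ everywhere. On $\{X>0\}$ it follows that
$$U(c+\xi\Delta S_1)\ge U\Big(\frac{c+X}2\Big)\ge\frac{U(c)+U(X)}2 .$$
Since $EU^+(X)=\infty$, this contradicts integrability. ∎

## References

1. L. Carassus and M. Rásonyi, Maximization of nonconcave utility functions in discrete-time financial market models, *Math. Oper. Res.* 41 (2016), 146–173.
2. F. Delbaen and W. Schachermayer, A general version of the fundamental theorem of asset pricing, *Math. Ann.* 300 (1994), 463–520.
3. Yu. Kabanov and C. Stricker, A teachers' note on no-arbitrage criteria, *Séminaire de Probabilités XXXV*, Lecture Notes in Math. 1755, Springer, 2001, 149–152.
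4. J. Komlós, A generalization of a problem of Steinhaus, *Acta Math. Acad. Sci. Hungar.* 18 (1967), 217–229.
5. D. Kramkov and W. Schachermayer, The asymptotic elasticity of utility functions and optimal investment in incomplete markets, *Ann. Appl. Probab.* 9 (1999), 904–950.
6. T. Pennanen and A.-P. Perkkiö, Stochastic programs without duality gaps, *Math. Program.* 136 (2012), 91–110.
7. T. Pennanen and A.-P. Perkkiö, Dynamic programming in convex stochastic optimization, arXiv:2203.17107.
8. A.-P. Perkkiö, Stochastic programs without duality gaps for objectives without a lower bound, arXiv:1408.5270.
9. M. Rásonyi, On utility maximization without passing by the dual problem, *Stochastics* 90 (2018); arXiv:1702.00982.
10. M. Rásonyi and A. Meireles-Rodrigues, On utility maximisation under model uncertainty in discrete-time markets, arXiv:1801.06860.
11. M. Rásonyi and L. Stettner, On utility maximization in discrete-time financial market models, *Ann. Appl. Probab.* 15 (2005), 1367–1395.
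12. W. Schachermayer, A Hilbert space proof of the fundamental theorem of asset pricing in finite discrete time, *Insurance Math. Econom.* 11 (1992), 249–257.
13. W. Schachermayer, Optimal investment in incomplete markets when wealth may become negative, *Ann. Appl. Probab.* 11 (2001), 694–734.
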